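\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Conditions for Global Geometric Rough Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study differential equations on a complete Riemannian manifold driven by
weakly geometric $1/p$-H\"older rough paths. Driver constructed a global flow,
uniformly close to its log-ODE approximation, by bounding all Lie brackets of
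the driving fields up to length $\lfloor p\rfloor$ along with their covariant
derivatives. We show that when the fields themselves have bounded covariant
derivative, his conclusion holds if and only if the brackets of length
$\lfloor p\rfloor+1$ are bounded. We then let the covariant derivative and the
brackets of bounded fields grow at arbitrary prescribed rates. For every $p>1$
we give an integral test on these rates which is necessary and sufficient for
them to exclude explosion.
\end{abstract}
\subjclass[2020]{60L20 (primary), 34C40, 53C17}
\keywords{Rough flows, non-explosion, Lie brackets, Riemannian manifolds}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $(M,g)$ be a complete Riemannian manifold with a base point $o$, and let
$w\mapsto V_w$ be a linear map from $\R^d$ to the smooth vector fields on $M$.
As in \cite{Dr}, we call $V$ a \textbf{dynamical system}. A Lipschitz path $x$
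in $\R^d$ drives the ordinary differential equation
\begin{equation}
\dot y(t)=V_{\dot x(t)}(y(t)),\label{e.ode}
\end{equation}
for which the question of explosion has a classical answer.

\begin{theorem}\label{t.classical}
If $|V_w(m)|\le |w|\,a(d(o,m))$, where $a>0$ is continuous and
$\int^\infty dr/a(r)=\infty$, then no solution of Eq.~\eqref{e.ode} explodes.
This applies in particular when $\nabla V$ is bounded.
\end{theorem}

Lyons \cite{Ly} gave a meaning to Eq.~\eqref{e.ode} when $x$ is replaced by a
$p$-rough path. The aim of this paper is to find the conditions which replace
Theorem~\ref{t.classical} when that rough path is geometric.

Our starting point is the theorem of Driver \cite[Theorem 1.27]{Dr}, which
builds on Bailleul \cite{Ba}. It gives a global flow, with an error estimate
that is uniform over $M$, provided that every bracket of length at most
$\lfloor p\rfloor$ is bounded and has bounded covariant derivative. A conformal
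change of metric removes the first of these two requirements
\cite[Corollary 1.31]{Dr}. Driver reports analogous results of Weidner
\cite{We}.

On Euclidean space there are criteria of the same Lipschitz type due to Lejay
\cite{Le}, to Bailleul and Catellier \cite{BC}, and most recently to Agabiti,
Bonicelli and Zambotti \cite{ABZ}. Li and Ying \cite{LY} and Ying \cite{Yi} let
the derivatives of the fields grow. The closest predecessor of our integral test
is due to Davie \cite[Theorem 6.1]{Da}. For $p<3$ on Euclidean space he found a
test in terms of the growth of the fields and of one H\"older seminorm, and
showed that it is sharp among all, not necessarily geometric, rough paths.

We prove two theorems. Theorem~\ref{t.main} assumes only the classical
hypothesis that $\nabla V$ is bounded, and characterizes the systems for which
Driver's conclusion holds. It applies to systems which violate his hypothesis
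for every Riemannian metric. Theorem~\ref{t.test} allows $\nabla V$ and the
brackets to be unbounded and determines, for all $p>1$, exactly which growth
rates exclude explosion. Like Davie's test, it is sharp as a statement about
growth rates; an individual system may fail the test and still not explode. We
treat only smooth fields, geometric rough paths and equations without a separate
drift, whereas several of the papers just mentioned go beyond this setting.

The sufficiency proofs combine the dyadic argument of Davie \cite{Da} and
Bailleul \cite{Ba} with the geodesic approximations of Friz and Victoir
\cite{FV1}. The additional ingredient is Theorem~\ref{t.loop}. It bounds the
displacement caused by a loop with trivial truncated signature in terms of
$\nabla V$ and the brackets of a single length. Related estimates, which involve
the derivatives of all shorter brackets, are in \cite{Dr2}. The sharpness of the
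integral test comes from a multiscale construction in Section~\ref{s.test}.

\subsection{Basic Notations}

\begin{ass}
Throughout, $(M,g)$ is connected and complete, $\nabla$ is the Levi-Civita
connection, $d(\cdot,\cdot)$ is the distance, and
\[
p\ge1,\qquad \alpha:=1/p,\qquad \kappa:=\lfloor p\rfloor,\qquad
\theta:=(\kappa+1)\alpha>1 .
\]
\end{ass}

We write $J(s,t)$ for the closed interval between $s$ and $t$, in either order,
and $d_M(f,h):=\sup_m d(f(m),h(m))$ for maps $f,h:M\to M$.

\begin{notation}[Sizes of fields and brackets]
For $m\in M$ and $k\ge2$ let
\begin{gather*}
|V|_m:=\sup_{|w|\le1}|V_w(m)|,\qquad
|\nabla V|_m:=\sup_{|w|\le1}\ \sup_{v\in T_mM,\ |v|\le1}|\nabla_vV_w|,\\
|V^{[k]}|_m:=\sup_{|w_1|,\dots,|w_k|\le1}
\big|[V_{w_1},[V_{w_2},\dots,[V_{w_{k-1}},V_{w_k}]\dots]](m)\big| .
\end{gather*}
A subscript $U\subset M$ in place of $m$ denotes the supremum over $U$.
\end{notation}

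Let $F^{(k)}$ be the free step-$k$ nilpotent Lie algebra over $\R^d$ and let
$G^{(k)}=\exp F^{(k)}$. Both are viewed inside the tensor algebra truncated at
degree $k$. We extend $V$ linearly to tensors by
$V_{w_1\otimes\dots\otimes w_j}:=V_{w_1}\cdots V_{w_j}$, a differential
operator. If $A$ is a Lie polynomial, then $V_A$ is a vector field.

\begin{notation}[Paths]
A \textbf{path} $\gamma$ is a Lipschitz map from a compact interval to $\R^d$.
Its length is $\ell(\gamma)$, its reversal is $\bar\gamma$, and
$\gamma*\gamma'$ is $\gamma$ followed by the appropriate translate of $\gamma'$.
A vector $w$ also denotes the straight path with increment $w$. The truncated
signature of $\gamma$ is
\[
S_k(\gamma):=1+\sum_{j=1}^k\int_{t_1<\dots<t_j}
d\gamma(t_1)\otimes\dots\otimes d\gamma(t_j)\in G^{(k)} ,
\]
and $\gamma$ is \textbf{$k$-null} if $S_k(\gamma)=1$. We let $\Phi^\gamma(m)$ be
the end point of the solution of Eq.~\eqref{e.ode} driven by $\gamma$ and
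started at $m$.
\end{notation}

We use the following facts from \cite[Chapter 7]{FV2}. One has
$S_k(\gamma*\gamma')=S_k(\gamma)S_k(\gamma')$ and
$S_k(\bar\gamma)=S_k(\gamma)^{-1}$. Each $a\in G^{(k)}$ is the signature of a
shortest path. We fix one, call it $\gamma[a]$, and put
$\|a\|:=\ell(\gamma[a])$. This norm is symmetric and subadditive, and $\|e^A\|$
is comparable to $\max_j|A_j|^{1/j}$, with constants depending on $k$ and $d$.

\begin{definition}[Rough paths and solutions]\label{d.sol}
A \textbf{rough path} on $[0,T]$ is a family $X_{s,t}=a_s^{-1}a_t$, where
$a:[0,T]\to G^{(\kappa)}$, such that
\[
\|X\|_\alpha:=\sup_{s\neq t}\|X_{s,t}\|/|t-s|^\alpha<\infty .
\]
A continuous curve $y$ in $M$, defined on a subinterval of $[0,T]$, is a
\textbf{solution} driven by $X$ if for every $f\in C^\infty(M)$,
\[
f(y_t)=(V_{X_{s,t}}f)(y_s)+O(|t-s|^\theta)
\]
uniformly for $s,t$ in compact subsets of its domain.
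\end{definition}

These rough paths are called geometric in \cite{Dr} and weakly geometric in
\cite{FV2}. Continuous rough paths of finite $p$-variation reduce to them by a
change of time. A solution is determined by its value at one time; see
Lemma~\ref{l.local}.

\begin{definition}[$p$-completeness]
The system $V$ is \textbf{$p$-complete} if for every $T$ and every rough path
$X$ on $[0,T]$ there is $\varphi\in C([0,T]^2\times M,M)$ such that each curve
$t\mapsto\varphi_{t,s}(m)$ is a solution equal to $m$ at time $s$.
\end{definition}

This notion does not depend on $g$. It is unchanged when $V$ is multiplied by a
positive constant, since that amounts to dilating $X$.

\subsection{Statement of the Main Results}

The approximate flow of \cite{Ba,Dr} is $\mu_{t,s}:=e^{V_{\log X_{s,t}}}$, where
$e^Y$ is the time one map of the vector field $Y$.

\begin{theorem}[Global Existence]\label{t.main}
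Let $p\ge1$ and $|\nabla V|_M<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $|V^{[\kappa+1]}|_M<\infty$.
\item[(b)] The fields $V_A$, $A\in F^{(\kappa)}$, are complete, and for every
rough path $X$ there are $\varphi\in C([0,T]^2\times M,M)$ and $C_X<\infty$ such
that, for all $r,s,t\in[0,T]$,
\[
\varphi_{t,t}=\mathrm{Id},\qquad
\varphi_{t,s}\circ\varphi_{s,r}=\varphi_{t,r},\qquad
d_M(\varphi_{t,s},\mu_{t,s})\le C_X|t-s|^\theta .
\]
\end{enumerate}
When they hold, $V$ is $p$-complete, $\varphi$ is unique, and the maps
$\varphi_{t,s}$ are Lipschitz on each compact set uniformly in $s,t$. Moreover,
with $C=C(p,d)$,
\begin{equation}
d_M(\varphi_{t,s},\mu_{t,s})\le
C\,|V^{[\kappa+1]}|_M\,e^{C|\nabla V|_M\ell}\,\ell^{\kappa+1},
\qquad \ell:=\|X\|_\alpha|t-s|^\alpha .\label{e.main}
\end{equation}
\end{theorem}

Since $[V_w,V_A]=\nabla_{V_w}V_A-\nabla_{V_A}V_w$, the hypothesis of
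\cite[Theorem 1.27]{Dr} implies (a). We next allow $\nabla V$ and the brackets
to grow.

\begin{definition}[Growth profiles]\label{d.profile}
A \textbf{profile} consists of an integer $n\ge2$ and nondecreasing functions
$\lambda:[0,\infty)\to(0,\infty)$ and $b_2,\dots,b_n:[0,\infty)\to(0,\infty]$. A
system $V$ on $(M,g,o)$ \textbf{obeys} the profile if, for all $m\in M$ and
$2\le k\le n$,
\[
|V|_m\le1,\qquad|\nabla V|_m\le\lambda(d(o,m)),\qquad
|V^{[k]}|_m\le b_k(d(o,m)).
\]
Thus $b_k\equiv\infty$ means that nothing is assumed about brackets of length
$k$. For $p>1$ we put
\begin{align*}
\omega_r(u)&:=\min\{\lambda(r)u^2,\ b_2(r)u^2,\ b_3(r)u^3,\dots,\ b_n(r)u^n\},\\
\delta(r)&:=\sup\Big\{\delta\in(0,1]:\ \delta^{p-1}e^{\lambda(r)\delta}
\int_0^\delta\frac{\omega_r(u)}{u^{p+1}}\,du\le1\Big\},
\qquad\sup\emptyset:=0 .
\end{align*}
\end{definition}

The function $\delta$ is nonincreasing. The proof below shows that, at distance
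$r$ from $o$, a solution needs a time of order at least $\delta(r)^p$ to travel
a distance $\delta(r)$.

\begin{theorem}[Integral test]\label{t.test}
Let $p>1$ and fix a profile. Every system obeying the profile is $p$-complete if
and only if
\begin{equation}
\int_0^\infty\delta(r)^{p-1}\,dr=\infty .\label{e.test}
\end{equation}
More precisely:
\begin{enumerate}
\item If Eq.~\eqref{e.test} holds and $V$ obeys the profile, then $V$ is
$p$-complete and every solution satisfies
\begin{equation}
\int_{d(o,y_s)}^{d(o,y_t)}\delta(r)^{p-1}\,dr\le
4+C(p,n,d)\,\|X\|_\alpha^p\,|t-s| .\label{e.escape}
\end{equation}
\item If Eq.~\eqref{e.test} fails, then there are a smooth metric on $\R^3$
comparable to the Euclidean one, a system with $d=3$ obeying the profile, and a
rough path on some $[0,T]$ which drives an unbounded solution on $[0,T)$.
\end{enumerate}
\end{theorem}

The first consequence is that the length $\kappa+1$ in Theorem~\ref{t.main}
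cannot be lowered, and that the hypothesis on $\nabla V$ cannot be dropped.

\begin{corollary}\label{c.fail}
\begin{enumerate}
\item For each $p\ge2$, integer or not, there is a system which is not
$p$-complete although $V$, $\nabla V$ and all brackets of length at most
$\kappa$ are bounded.
\item For each $p>1$ and each $n$, there is a system which is not $p$-complete
although $V$ and all brackets of length at most $n$ are bounded.
\end{enumerate}
\end{corollary}

When a single bracket length is controlled, the test has a closed form.

\begin{corollary}\label{c.single}
Let $n>p>1$, let $b_k\equiv\infty$ for $k<n$, and let $b=b_n$ be finite. (If
$p<2$ we also allow $b\equiv\infty$.) Then Eq.~\eqref{e.test} is equivalent to
\[
\int_0^\infty\frac{dr}{\lambda(r)^{p-1}\,\Psi\big(b(r)/\lambda(r)^{n-1}\big)}=\infty,
\]
where
\[
\Psi(q):=
\begin{cases}
(\log(e/q))^{1-p}&\text{if }q\le1,\\
1&\text{if }q\ge1\text{ and }p<2,\\
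\log(eq)&\text{if }q\ge1\text{ and }p=2,\\
q^{(p-2)/(n-2)}&\text{if }q\ge1\text{ and }p>2.
\end{cases}
\]
\end{corollary}

Unbounded fields are handled by a conformal change of metric, as in
\cite{Dr,We}.

\begin{corollary}[Power growth]\label{c.power}
Let $n>p>1$ and $\sigma,\eta,\beta\ge0$. Suppose that, with $r=d(o,m)$,
\[
|V|_m\le C(1+r)^\sigma,\qquad|\nabla V|_m\le C(1+r)^\eta,\qquad
\sigma+(p-1)\eta\le1 .
\]
If $p\ge2$, suppose also that
\[
|V^{[n]}|_m\le C(1+r)^\beta,\qquad(n-p)(\sigma+\eta)+(p-2)\beta\le n-2 .
\]
Then $V$ is $p$-complete.
\end{corollary}

The hypothesis of \cite[Corollary 1.31]{Dr} implies these conditions with
$\sigma=\beta=1$, $\eta=0$ and $n=\kappa+1$. So does the Lipschitz hypothesis on
elementary differentials in \cite{ABZ}, because brackets are linear combinations
of elementary differentials. For the H\"older variants in \cite{Le,ABZ} see
Remark~\ref{r.holder}.

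\subsection{Examples}

\begin{example}
Let $\kappa\ge2$ and let $\phi\in C_c^\infty((-1,1)^2)$ satisfy $\phi(x,z)=xz$
near $0$. On the Euclidean plane take
\[
V_1=\partial_x,\qquad
V_2=\sum_{j\ge1}j^{-\kappa}\phi\big(j(x-3j),\,j^\kappa z\big)\,\partial_z .
\]
Then $\nabla V$ is bounded. Near the $j$th bump, in the coordinates
$x'=j(x-3j)$ and $z'=j^\kappa z$, the fields are $j\partial_{x'}$ and
$\phi\,\partial_{z'}$. A nonzero bracket of length $\kappa+1$ contains $V_1$ at
most $\kappa$ times, so it equals $O(j^\kappa)\partial_{z'}=O(1)\partial_z$.
Hence Theorem~\ref{t.main} applies.

On the other hand, $[V_1,V_2]=jz\,\partial_z$ near $(3j,0)$. At a zero of a
vector field the covariant derivative does not depend on the connection, and
here it has the eigenvalue $j$. So $\nabla[V_1,V_2]$ is unbounded for
\emph{every} Riemannian metric.
\end{example}

\begin{example}
On Euclidean space suppose that $|D^jV|\le C(1+r)^{\sigma+j(\eta-\sigma)}$ for
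$0\le j\le\kappa$. Then we may take $n=\kappa+1$ and $\beta=\sigma+\kappa\eta$ in
Corollary~\ref{c.power}, and both conditions reduce to
$\sigma+(p-1)\eta\le1$. The choice $\sigma=\eta=1/p$ is allowed. For geometric
rough paths without drift this gives the endpoint of the corresponding power
growth condition in \cite{LY}.
\end{example}

\begin{proposition}\label{p.two}
A system on Euclidean space with $DV$ bounded and $D^2V$ of polynomial growth is
$2$-complete. For every $p>2$, the system $V_1=z\,\partial_x$,
$V_2=\sin x\,\partial_z$ on $\R^2$ is not $p$-complete, although its derivatives
of all positive orders are bounded.
\end{proposition}

Global existence for geometric rough paths with $2\le p<3$, assuming only
bounded derivatives, is asserted in the preprint \cite{GL}.
Proposition~\ref{p.two} confirms this for smooth fields when $p=2$ and shows
that it fails when $p>2$. The proposition and the three corollaries are proved
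in Section~\ref{s.cor}.

\section{A dyadic lemma in a metric space}

The following is a localized form of the argument in \cite{Da,Ba}. Fix $s\ne t$.
A \textbf{dyadic pair of generation $j$} is a pair $(u,v)$ of consecutive terms
of the sequence $s+i2^{-j}(t-s)$, $0\le i\le2^j$.

\begin{lemma}\label{l.dyadic}
Let $(M,d)$ be a metric space, $y:J(s,t)\to M$, and let $\nu_{v,u}:M\to M$ be
maps. Let $\rho\in(0,\infty]$ and $a_j,h_j\ge0$ with $\sum_j a_j<\infty$. Suppose
that for every dyadic pair $(u,v)$ of generation $j$, with midpoint $w$,
\begin{enumerate}
\item $d(\nu_{v,w}(y_w),\nu_{v,w}(m))\le e^{a_j}d(y_w,m)$ whenever
$d(y_w,m)<\rho$;
\item $d(\nu_{v,w}\circ\nu_{w,u}(y_u),\nu_{v,u}(y_u))\le e^{a_j}h_j$;
\item $d(y_v,\nu_{v,u}(y_u))=o(2^{-j})$ as $j\to\infty$, uniformly in the pair.
\end{enumerate}
Then
\[
\rho\wedge d(y_t,\nu_{t,s}(y_s))\le
\exp\Big(\sum_{j\ge0}a_j\Big)\sum_{j\ge0}2^jh_j .
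\]
\end{lemma}

\begin{proof}
Let $E_j$ be the maximum of $\rho\wedge d(y_v,\nu_{v,u}(y_u))$ over generation
$j$. We claim that
\[
E_j\le e^{a_j}(2E_{j+1}+h_j).
\]
This is clear if $E_{j+1}=\rho$. Otherwise, apply the triangle inequality along
the points
\[
y_v,\qquad\nu_{v,w}(y_w),\qquad\nu_{v,w}\circ\nu_{w,u}(y_u),\qquad\nu_{v,u}(y_u).
\]
The three distances are at most $E_{j+1}$, $e^{a_j}E_{j+1}$ and $e^{a_j}h_j$,
which proves the claim. Now iterate, and use $2^jE_j\to0$.
\end{proof}

\section{Estimates for null paths}

The linearization of Eq.~\eqref{e.ode} is $\nabla_tv=\nabla_vV_{\dot x}$.
Gronwall's inequality therefore gives the following standard fact.

\begin{lemma}\label{l.lip}
Suppose that the solutions driven by $\gamma$ from the points of a smooth curve
$c$ exist and stay in $U$. Then the length of $\Phi^\gamma\circ c$ is at most
$e^{|\nabla V|_U\ell(\gamma)}$ times the length of $c$.
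\end{lemma}

For $k=2$ the next theorem is the familiar bound on holonomy by curvature.

\begin{theorem}[Displacement by a null path]\label{t.loop}
Let $k\ge2$, let $\gamma$ be a $(k-1)$-null path of length $\ell$, and let
$m\in M$. Suppose that for each $\tau\in[0,1]$ the solution driven by
$\tau\gamma$ from $m$ exists and stays in $U$. Then
\[
d(\Phi^\gamma(m),m)\le e^{|\nabla V|_U\ell}\,|V^{[k]}|_U\,\frac{\ell^k}{k!}.
\]
\end{theorem}

\begin{proof}
Parametrize $\gamma$ by arc length on $[0,\ell]$. Let $y(\tau,t)$ be the
solution driven by $\tau\gamma$ from $m$, and let
$S(\tau,t):=S_{k-1}(\tau\gamma|_{[0,t]})$. Both are smooth in $\tau$. All
equations involving $t$-derivatives hold for almost every $t$.

Put $\xi:=S^{-1}\partial_\tau S$. From $\partial_tS=\tau S\dot\gamma$ we get
$\dot\xi=\dot\gamma+\tau[\xi,\dot\gamma]$ in the algebra truncated at degree
$k-1$, with $\xi(0)=0$. In homogeneous components,
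\begin{equation}
\dot\xi_1=\dot\gamma,\qquad\dot\xi_{j+1}=\tau[\xi_j,\dot\gamma]
\quad(1\le j\le k-2).\label{e.xi}
\end{equation}
So $\xi_{k-1}(t)$ is $\tau^{k-2}$ times the integral of the nested bracket of
$\dot\gamma(t_1),\dots,\dot\gamma(t_{k-1})$ over $0<t_1<\dots<t_{k-1}<t$. It
follows that, on $U$,
\begin{equation}
\big|[V_{\xi_{k-1}(t)},V_{\dot\gamma(t)}]\big|\le
|V^{[k]}|_U\,\frac{t^{k-1}}{(k-1)!}.\label{e.top}
\end{equation}

As $\nabla$ is torsion free,
\begin{align*}
\nabla_t\partial_\tau y&=\tau\nabla_{\partial_\tau y}V_{\dot\gamma}+V_{\dot\gamma},\\
\nabla_t\big(V_\xi(y)\big)&=V_{\dot\xi}+\tau\nabla_{V_{\dot\gamma}}V_\xi
=V_{\dot\xi}+\tau\nabla_{V_\xi}V_{\dot\gamma}-\tau[V_\xi,V_{\dot\gamma}].
\end{align*}
Let $E:=\partial_\tau y-V_\xi(y)$ and subtract. By Eq.~\eqref{e.xi} all brackets
of length less than $k$ cancel, leaving
\begin{equation}
\nabla_tE=\tau\nabla_EV_{\dot\gamma}+\tau[V_{\xi_{k-1}},V_{\dot\gamma}](y),
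\qquad E(\tau,0)=0 .\label{e.E}
\end{equation}
Eq.~\eqref{e.top} and Gronwall's inequality give
\[
|E(\tau,\ell)|\le e^{|\nabla V|_U\ell}\,|V^{[k]}|_U\,\ell^k/k!.
\]
Each $\tau\gamma$ is $(k-1)$-null, so $S(\tau,\ell)=1$ and $\xi(\tau,\ell)=0$.
Hence $E(\tau,\ell)$ is the velocity of the curve $\tau\mapsto y(\tau,\ell)$,
which joins $m$ to $\Phi^\gamma(m)$.
\end{proof}

\begin{notation}\label{n.omega}
Given $c_2,\dots,c_n\in[0,\infty]$, not all infinite, put
\[
\omega(u):=\min_{2\le k\le n}c_ku^k\quad(u>0),\qquad
I(\ell):=\int_0^\ell\omega(u)\,u^{-p-1}\,du .
\]
The function $\omega$ is nondecreasing, and $\omega(au)\le a^n\omega(u)$ for
$a\ge1$.
\end{notation}

Let $n\ge\kappa+1$. By Lyons' extension theorem \cite[Theorem 9.5]{FV2}, a rough
path $X$ is the projection of a family $\hat X_{s,t}\in G^{(n-1)}$ satisfying
\[
\hat X_{s,u}\hat X_{u,t}=\hat X_{s,t},\qquad
\|\hat X_{s,t}\|\le C_L\|X\|_\alpha|t-s|^\alpha,
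\]
where $C_L=C_L(p,n,d)$. If $n=\kappa+1$ we take $\hat X=X$ and $C_L=1$. Put
\[
\gamma_{s,t}:=\gamma[\hat X_{s,t}],\qquad\nu_{t,s}:=\Phi^{\gamma_{s,t}} .
\]

\begin{proposition}[A priori estimate]\label{p.apriori}
Let $n\ge\kappa+1$, let $y$ be a solution on $J(s,t)$, and let
$\ell:=C_L\|X\|_\alpha|t-s|^\alpha$. Suppose that $|\nabla V|_U\le\lambda<\infty$
and $|V^{[k]}|_U\le k!\,c_k$ for $2\le k\le n$, where either
\begin{enumerate}
\item[(i)] $U=M$ and $\rho=\infty$, or
\item[(ii)] $|V|_M\le1$, $\rho>0$, and $U$ contains all points within
$\rho+4\ell$ of the image of $y$.
\end{enumerate}
Then, with $C_0=C_0(p,n)$,
\[
\rho\wedge d(y_t,\nu_{t,s}(y_s))\le C_0\,e^{C_0\lambda\ell}\,\ell^p\,I(\ell).
\]
\end{proposition}

\begin{proof}
We may assume $\ell>0$. The maps $\Phi^\gamma$ are globally defined by
Theorem~\ref{t.classical}. We check the hypotheses of Lemma~\ref{l.dyadic} with
\[
\ell_j:=2^{-j\alpha}\ell,\qquad a_j:=3\lambda\ell_j,\qquad h_j:=\omega(3\ell_j).
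\]
Item (3) is part of Lemma~\ref{l.taylor}. Item (1) is Lemma~\ref{l.lip} applied
to a minimizing geodesic from $y_w$ to $m$. In case (ii) the solutions involved
stay within $\rho+\ell$ of $y_w$, and hence in $U$.

For item (2), the path $\gamma:=\bar\gamma_{u,v}*\gamma_{u,w}*\gamma_{w,v}$ is
$(n-1)$-null and has length at most $3\ell_j$. The map $\Phi^\gamma$ takes
$\nu_{v,u}(y_u)$ to $\nu_{v,w}\circ\nu_{w,u}(y_u)$. In case (ii) the solutions
driven by $\tau\gamma$ from $\nu_{v,u}(y_u)$ stay within $4\ell$ of $y_u$. So
Theorem~\ref{t.loop} applies for every $2\le k\le n$, and item (2) follows by
taking the minimum over $k$.

Finally, $\sum_ja_j=3\lambda\ell/(1-2^{-\alpha})$ and
\[
2^jh_j\le3^n\ell^p\ell_j^{-p}\omega(\ell_j)\le
p\,6^n\ell^p\int_{\ell_{j+1}}^{\ell_j}\omega(u)u^{-p-1}du .
\]
Summing over $j$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

\subsection{Existence proof for Theorem \ref{t.main}}

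Assume (a). We use case (i) of Proposition~\ref{p.apriori} with $n=\kappa+1$,
$c_n=|V^{[n]}|_M$, and the other $c_k$ infinite. Then
$\ell^pI(\ell)=c_n\ell^n/(n-p)$. So every solution satisfies
\begin{equation}
d\big(y_t,\Phi^{\gamma[X_{s,t}]}(y_s)\big)\le
\mathcal E(\|X\|_\alpha|t-s|^\alpha),\label{e.geo}
\end{equation}
where
$\mathcal E(\ell):=C|V^{[\kappa+1]}|_M\,e^{C|\nabla V|_M\ell}\ell^{\kappa+1}$.

Since $|V|_m\le|V|_o+|\nabla V|_M\,d(o,m)$, the points $\Phi^\gamma(m)$ stay in a
bounded set when $m$ and $\ell(\gamma)$ do. By Eq.~\eqref{e.geo}, the solutions
which meet a given compact set remain in a larger compact set.
Lemma~\ref{l.local} now shows that $V$ is $p$-complete, and that the resulting
$\varphi$ has the stated flow and Lipschitz properties.

To compare $\varphi$ with $\mu$, we apply Eq.~\eqref{e.geo} to a second rough
path. For $A\in F^{(\kappa)}$ let $Z_{u,v}:=e^{(v-u)A}$ for $u,v\in[0,1]$. Since
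$\alpha\le1/\kappa$, we have $\|Z\|_\alpha\le C\|e^A\|$. By
Lemma~\ref{l.taylor}, the integral curves of $V_A$ are solutions driven by $Z$.
They therefore stay bounded up to time one. As $A$ is arbitrary, $V_A$ is
complete, and Eq.~\eqref{e.geo} gives
\[
d_M\big(e^{V_A},\Phi^{\gamma[e^A]}\big)\le\mathcal E(C\|e^A\|).
\]
Take $A=\log X_{s,t}$ and add this to Eq.~\eqref{e.geo}. This proves
Eq.~\eqref{e.main}, and hence (b).

\subsection{Uniqueness and necessity}

Let $\varphi$ be as in (b). By Lemma~\ref{l.taylor} each curve
$t\mapsto\varphi_{t,s}(m)$ is a solution. So $\varphi$ is unique by
Lemma~\ref{l.local}.

Now assume (b). Let $A$ be a nested bracket of $\kappa+1$ standard basis vectors.
Eq.~\eqref{e.comm} gives a path $\gamma$ with $S_{\kappa+1}(\gamma)=1+A$. By
Lemma~\ref{l.concat} there is a rough path $X$ which runs through the
$\kappa$-null paths $2^{-j}\gamma$ on consecutive intervals $[t_{j-1},t_j]$,
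whose lengths are a constant times $2^{-jp}$. Then
$\mu_{t_j,t_{j-1}}=\mathrm{Id}$ and $\varphi_{t_j,t_{j-1}}=\Phi^{2^{-j}\gamma}$.
Hence
\[
d\big(\Phi^{2^{-j}\gamma}(m),m\big)\le C\,2^{-j(\kappa+1)},
\]
with $C$ independent of $j$ and $m$. By Lemma~\ref{l.taylor}, for every smooth
$f$,
\[
(V_Af)(m)=\lim_{j\to\infty}2^{j(\kappa+1)}
\big[f(\Phi^{2^{-j}\gamma}(m))-f(m)\big].
\]
Thus $|V_A(m)|\le C$ for all $m$, and (a) follows by multilinearity. \qed

\section{Proof of Theorem \ref{t.test}}\label{s.test}

In this section $p>1$, and $\lesssim$ hides constants depending only on $p$, $n$
and $d$. Note that $\omega_r$ is the function $\omega$ of
Notation~\ref{n.omega} for
\begin{equation}
c_2=\lambda(r)\wedge b_2(r),\qquad c_k=b_k(r)\quad(3\le k\le n).\label{e.ck}
\end{equation}
If $n\le p$, then $I\equiv\infty$ and $\delta\equiv0$.

\subsection{Sufficiency of the test}

Assume Eq.~\eqref{e.test}. Then $n\ge\kappa+1$ and $\delta(r)>0$ for all $r$. By
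monotone convergence, the inequality defining $\delta(r)$ holds at
$\delta=\delta(r)$. Let $B(r)$ be the closed ball of radius $r$ about $o$. Since
$|V^{[2]}|_m\le2|V|_m|\nabla V|_m$, the bounds required in
Proposition~\ref{p.apriori} hold on $U=B(r)$, with $\lambda=\lambda(r)$ and with
$c_k$ as in Eq.~\eqref{e.ck}.

Fix $c\in(0,1/4]$ with $C_0c\le1/2$. Let $y$ be a solution on $J(s,t)$ with
values in $B(r-2)$, and write $\delta=\delta(r)$. Suppose first that
$\ell:=C_L\|X\|_\alpha|t-s|^\alpha\le c\delta$. Case (ii) of the proposition,
with $\rho=\delta$, gives
\[
\delta\wedge d(y_t,\nu_{t,s}(y_s))\le
C_0c^p\,\delta^pe^{\lambda(r)\delta}I(\delta)\le\delta/2 .
\]
As $d(\nu_{t,s}(y_s),y_s)\le\ell$, we get $d(y_s,y_t)\le\delta$. For general
$s,t$, cut $J(s,t)$ into intervals of this kind. With $C_1:=(C_L/c)^p$ we obtain
\begin{equation}
d(y_s,y_t)\le1+C_1\|X\|_\alpha^p\,|t-s|\,\delta(r)^{1-p}.\label{e.speed}
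\end{equation}

Now let $y$ be any solution on $J(s,t)$ with
$r_0:=d(o,y_s)<r_1:=d(o,y_t)$. For $0\le j\le\lfloor(r_1-r_0)/2\rfloor$, let
$t_j$ be the first time, going from $s$ to $t$, at which $d(o,y)=r_0+2j$. Apply
Eq.~\eqref{e.speed} on $J(t_{j-1},t_j)$ with $r=r_0+2j+2$. Its left side is at
least $2$, so
\[
\int_{r_0+2j+2}^{r_0+2j+4}\delta(r)^{p-1}dr\le2\,\delta(r_0+2j+2)^{p-1}
\le2C_1\|X\|_\alpha^p\,|t_j-t_{j-1}| .
\]
Summing over $j\ge1$, and using $\delta\le1$ on $[r_0,r_0+4]$, gives
Eq.~\eqref{e.escape}. Together with Eq.~\eqref{e.test} and Lemma~\ref{l.local},
this proves item (1).

\subsection{A multiscale loop}

For item (2) we must show that both factors in Proposition~\ref{p.apriori} can
be attained. This subsection deals with the integral $I$. The next one deals
with the exponential.

When $p$ is an integer, many scales can contribute equally to $I$, so we need a
loop which gains at all scales at once. Inserting small loops at successive
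scales is a familiar device for H\"older curves in the Heisenberg group; see
\cite{AY} for a recent use. The H\"older size $H(\gamma)$ of a path is defined in
Notation~\ref{n.H}. For functions and forms, $\|\cdot\|$ is the supremum norm.

\begin{proposition}\label{p.pump}
Let $c_2,\dots,c_n\in(0,\infty]$ with $c_2<\infty$. Let $u_0\in(0,1]$ and
$\eps\in(0,\infty)$ satisfy $\eps\le I(u_0)$. Then there are a smooth compactly
supported one form $\zeta$ on $\R^2$ and a $\kappa$-null path $\Gamma$ in $\R^2$,
starting at $0$, such that $\int_\Gamma\zeta=\eps$, $H(\Gamma)\lesssim1$, and
\begin{equation}
\|D^{k-2}d\zeta\|\lesssim c_k,\qquad\|D^i\zeta\|\lesssim c_ku_0^{k-1-i}
\qquad(2\le k\le n,\ 0\le i\le k-2).\label{e.zeta}
\end{equation}
\end{proposition}

\begin{proof}
\textbf{(1) The model.} Let $\gamma_*:=\langle e_1,\dots,e_1,e_2\rangle$, with
$\kappa$ copies of $e_1$, be the commutator path of Notation~\ref{n.comm},
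started at $0$. It is $\kappa$-null and consists of $\ell_*:=\ell(\gamma_*)$ unit
lattice steps. By induction on $\kappa$, it lies in $[0,\kappa]\times[0,1]$ and
runs through the edge $\{\kappa\}\times[0,1]$ exactly once, upwards.

Let $\psi$ be smooth, supported in $[-\frac12,\frac12]$, and equal to $1$ on
$[-\frac14,\frac14]$. Let $\phi$ be smooth, supported in $[\frac14,\frac34]$,
with integral $1$. Put
\[
\zeta_*:=\psi(x^1-\kappa)\,\phi(x^2)\,dx^2,\qquad Q:=[0,\kappa+1]\times[0,1],
\]
and let $\mathcal G:=(\Z\times\R)\cup(\R\times\Z)$ be the unit grid. Then
$\int_{\gamma_*}\zeta_*=1$, the form $\zeta_*$ is supported in the interior of
$Q$, and the support of $d\zeta_*$ is at distance at least $\frac14$ from
$\mathcal G$.

\textbf{(2) The path.} Since $p>1$, we may fix an integer $L\ge4\kappa+9$ with
$L^p\ge2\ell_*+L$. Put $u_j:=u_0L^{-j}$. We define closed paths $\Gamma_j$ made
of $P_j$ steps of the lattice $u_j\Z^2$.

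Let $\Gamma_0:=(u_0e_1)*(-u_0e_1)$, so that $P_0=2$. To obtain $\Gamma_j$, replace
each step of $\Gamma_{j-1}$ by $R_j$ copies of the loop $u_j\gamma_*$, followed
by the original step cut into $L$ equal steps. We call the inserted loops
\textbf{level $j$ loops}. Here $R_j$ is the least positive integer for which
\[
P_j=P_{j-1}(R_j\ell_*+L)\ge L^{jp}.
\]
By induction $P_j\le2L^{jp}$. Indeed, if $R_j=1$ this follows from
$\ell_*+L\le L^p$. If $R_j>1$ it follows from $P_j<L^{jp}+\ell_*P_{j-1}$ and
$2\ell_*\le L^p$.

Fix $j_*\ge1$ with $\int_{u_{j_*}}^{u_0}\omega(u)u^{-p-1}du\ge\eps/2$.

\textbf{(3) $H(\Gamma_{j_*})\lesssim u_0$.} Parametrize $\Gamma_{j_*}$ on $[0,1]$
with constant speed, and let $X_{s,t}$ be its step-$\kappa$ signature over
$[s,t]$. Call $[i/P_j,(i+1)/P_j]$ a level $j$ interval. The inserted loops are
$\kappa$-null, so the signature over a level $j$ interval is that of one straight
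step and has norm $u_j$.

An initial piece of a level $j$ interval consists of at most $2L^p$ intervals of
each level $i$ with $j<i\le j_*$, followed by part of one step of
$\Gamma_{j_*}$. Its signature therefore has norm $\lesssim u_j$. So
$\|X_{s,t}\|\lesssim u_j$ whenever $s$ and $t$ lie in equal or adjacent level $j$
intervals.

If $|t-s|>1/P_{j_*}$, use this with the least $j\ge0$ for which
$|t-s|>1/P_{j+1}$. It gives $\|X_{s,t}\|\lesssim u_0|t-s|^\alpha$. If
$|t-s|\le1/P_{j_*}$, then
$\|X_{s,t}\|\le u_{j_*}P_{j_*}|t-s|\le2u_0|t-s|^\alpha$.

\textbf{(4) The form.} The \textbf{level $j$ boxes} are the sets $v+u_jQ$, where
$v$ ranges over the set of vertices of $\Gamma_{j-1}$. Since
$v\in Lu_j\Z^2$, these boxes are pairwise disjoint and their interiors miss
$u_{j-1}\mathcal G$. On each such box, let $\zeta^{(j)}$ be $\omega(u_j)$ times
the pullback of $\zeta_*$ under $x\mapsto(x-v)/u_j$. Let $\zeta^{(j)}=0$
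elsewhere, and put $\zeta:=\sum_{j=1}^{j_*}\zeta^{(j)}$.

The path $\Gamma_j$ and the level $j$ boxes lie within $(\kappa+2)u_j$ of
$\Gamma_{j-1}$. So for $i<j$, every point of a level $j$ box is at distance less
than $(\kappa+2)u_i/(L-1)\le u_i/4$ from $\Gamma_i\subset u_i\mathcal G$. Hence
\begin{equation}
\text{for $i<j$, the support of $d\zeta^{(i)}$ misses every level $j$ box.}
\label{e.sep}
\end{equation}
In particular the forms $d\zeta^{(j)}$ have pairwise disjoint supports.

For $2\le k\le n$ and $0\le i\le k-1$ we have
\[
\|D^i\zeta^{(j)}\|\lesssim\omega(u_j)u_j^{-1-i}\le c_ku_j^{k-1-i}.
\]
For $i=k-1$, this and the disjointness of supports give the first bound in
Eq.~\eqref{e.zeta}. For $i\le k-2$, summing the geometric series gives the second.

\textbf{(5) The integral.} Since $\int_{\Gamma_0}\zeta=0$, the integral of $\zeta$
over $\Gamma_{j_*}$ is the sum of its integrals over the inserted loops. Consider
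a level $j$ loop. For $i<j$, the form $\zeta^{(i)}$ is closed on a box containing
the loop, by Eq.~\eqref{e.sep}, and so contributes nothing. For $i>j$, the form
$\zeta^{(i)}$ vanishes on $u_{i-1}\mathcal G$, which contains the loop. The form
$\zeta^{(j)}$ contributes $\omega(u_j)$.

There are at least $P_{j-1}\ge L^{-p}u_0^pu_j^{-p}$ loops of level $j$. Also
$\omega\le L^n\omega(u_j)$ on $[u_j,u_{j-1}]$. Therefore
\[
\int_{\Gamma_{j_*}}\zeta\ \ge\ L^{-p}u_0^p\sum_{j=1}^{j_*}u_j^{-p}\omega(u_j)
\ \ge\ L^{-p-n}u_0^p\int_{u_{j_*}}^{u_0}\frac{\omega(u)}{u^{p+1}}\,du
\ \ge\ \tfrac12L^{-p-n}u_0^p\,\eps .
\]
Let $\Gamma$ be $\Gamma_{j_*}$ repeated $\lceil2L^{p+n}u_0^{-p}\rceil$ times. Then
$\int_\Gamma\zeta\ge\eps$, and $H(\Gamma)\lesssim1$ by step (3) and
Lemma~\ref{l.concat}. Multiplying $\zeta$ by a suitable number in $(0,1]$ makes
the integral equal to $\eps$.
\end{proof}

\subsection{Crossing one slab}

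Write points of $\R^3$ as $(x^1,x^2,z)$. To smooth functions $h_1,h_2,f$ we
associate the system and the metric
\begin{gather*}
W_1=\partial_1+h_1\partial_z,\qquad W_2=\partial_2+h_2\partial_z,\qquad
W_3=f\,\partial_z,\\
g_W=(dx^1)^2+(dx^2)^2+(dz-h_1dx^1-h_2dx^2)^2 .
\end{gather*}
The frame $(W_1,W_2,\partial_z)$ is orthonormal for $g_W$.

\begin{proposition}\label{p.slab}
Let $\lambda,\delta\in(0,\infty)$ and $c_2,\dots,c_n\in(0,\infty]$ satisfy
$c_2\le\lambda$ and $\delta^{p-1}e^{\lambda\delta}I(\delta)\ge1$. Then there are
$h_1,h_2,f$ and a $\kappa$-null path $\gamma$ in $\R^3$ such that:
\begin{enumerate}
\item $(h_1,h_2,f)=(0,0,1)$ for $z$ outside a compact subset of $(0,\delta)$;
\item $|h_1|,|h_2|,|f|\lesssim1$, and relative to $g_W$ we have
$|\nabla W|\lesssim\lambda$ and $|W^{[k]}|\lesssim c_k$ for $2\le k\le n$;
\item $H(\gamma)\lesssim\delta$, and the solution for $W$ driven by $\gamma$
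takes $(0,0,0)$ to $(0,0,\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\delta=1$. Indeed, the data $\lambda\delta$ and $c_k\delta^{k-1}$
satisfy the hypothesis with $1$ in place of $\delta$. From a solution for these
data we pass to $h_i(\cdot/\delta)$, $f(\cdot/\delta)$ and $\delta\gamma$.

\textbf{(1) The fields.} Put
\[
\Lambda:=\max(\lambda,8),\qquad u_0:=1/\Lambda,\qquad
N:=\lceil e^{(n+1)\Lambda}\rceil,\qquad\eps:=1/N .
\]
Since $\omega(u_0v)\ge u_0^n\omega(v)$, we have
$I(u_0)\ge u_0^nI(1)\ge\Lambda^{-n}e^{-\Lambda}\ge\eps$. Let
$\zeta=\zeta_1dx^1+\zeta_2dx^2$ and $\Gamma$ be given by
Proposition~\ref{p.pump}. Fix $\chi\in C_c^\infty((0,1))$ equal to $1$ on
$[\frac18,\frac78]$, and put $h_i:=\chi(z)\zeta_i(x)$.

Fix also a smooth, odd, nondecreasing function $\vartheta$ with $\vartheta(s)=s$
on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. Put
\[
f(z):=
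\begin{cases}
1&\text{if }\lambda<8,\\
\vartheta\big(\lambda(z-\tfrac14)\big)\,\vartheta\big(\lambda(z-\tfrac34)\big)
&\text{if }\lambda\ge8 .
\end{cases}
\]
Item (1) holds, and $\|f^{(i)}\|\lesssim\lambda^i$ for $0\le i\le n$.

\textbf{(2) The bounds.} By Eq.~\eqref{e.zeta},
$\|\zeta\|\lesssim c_2u_0\le\min(1,\lambda)$. With
$\Omega:=\partial_1\zeta_2-\partial_2\zeta_1$ and $i=1,2$, we have
\[
[W_1,W_2]=\chi\Omega\,\partial_z,\qquad[\partial_z,W_i]=\chi'\zeta_i\,\partial_z .
\]
So the structure functions of the orthonormal frame are $\lesssim\lambda$. By the
Koszul formula, so are the covariant derivatives of its three members. Since
$|df|_{g_W}\lesssim\|f'\|\lesssim\lambda$, we get $|\nabla W|\lesssim\lambda$.

For the brackets we use, with $i=1,2$,
\begin{gather*}
[W_3,W_i]=(f\chi'-\chi f')\zeta_i\,\partial_z,\qquad
[W_3,F\partial_z]=(f\,\partial_zF-f'F)\,\partial_z,\\
[W_i,F\partial_z]=\big(\partial_iF+\zeta_i(\chi\,\partial_zF-\chi'F)\big)\partial_z .
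\end{gather*}
By induction, a nested bracket of length $k\ge2$ equals $F\partial_z$, where $F$
is a sum of boundedly many terms of two kinds.

A term of the first kind is $\pm\chi$ times a derivative of $\Omega$ of order
$k-2$. It is $\lesssim c_k$ by Eq.~\eqref{e.zeta}.

A term of the second kind is a product $\pm G(z)Z(x)$ of at most $2k$ factors.
Here $G$ is a product of derivatives of $f$ and $\chi$ of total order $a\ge1$,
and $Z$ is a nonempty product of derivatives of $\zeta_1,\zeta_2$ of total order
$i=k-1-a\le k-2$. (Derivatives of order zero are allowed.) The
Landau--Kolmogorov inequality \cite{Ni} states that
$\|D^l\zeta\|\lesssim\|\zeta\|^{1-l/i}\|D^i\zeta\|^{l/i}$ for $0\le l\le i$ and
$i\ge1$. As $\|\zeta\|\lesssim1$, it gives $\|Z\|\lesssim\|D^i\zeta\|$, which is
also clear when $i=0$. So $\|Z\|\lesssim c_ku_0^a$, while
$\|G\|\lesssim\Lambda^a=u_0^{-a}$. This proves item (2).

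\textbf{(3) The path.} View $\Gamma$ as a path in $\R^2\times\{0\}$. The solution
that it drives from $(0,0,z_0)$ has $x=\Gamma$ and
$\dot z=\chi(z)\zeta(\dot\Gamma)$. It therefore ends at
$(0,0,e^{\eps\chi\partial_z}(z_0))$. This is $(0,0,z_0+\eps)$ whenever
$[z_0,z_0+\eps]\subset[\frac18,\frac78]$.

If $\lambda<8$, then $N\lesssim1$, and we take
\[
\gamma:=(\tfrac12e_3)*\big(\Gamma*(-\eps e_3)\big)^{*N}*(\tfrac12e_3),
\]
where $*N$ denotes $N$-fold repetition. The solution rises to height $\frac12$,
is back there after each of the $N$ blocks, and ends at height $1$.

If $\lambda\ge8$, the field $W_3$ carries the solution exponentially close to a
zero of $f$, and $\Gamma$ pushes it across. Put
\[
\tau:=\int_{\eps/2}^{1/4}\frac{ds}{\vartheta(\lambda s)}
\le\frac12+\frac{\log N}{\lambda}\lesssim1,
\qquad
\gamma:=(\tau e_3)*\Gamma*(-2\tau e_3)*\Gamma*(\tau e_3).
\]
We have $f=-\vartheta(\lambda(z-\frac14))$ on $[0,\frac12]$ and
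$f=\vartheta(\lambda(z-\frac34))$ on $[\frac12,1]$. So the successive heights are
\[
0,\quad\tfrac14-\tfrac\eps2,\quad\tfrac14+\tfrac\eps2,\quad
\tfrac34-\tfrac\eps2,\quad\tfrac34+\tfrac\eps2,\quad1 .
\]

In both cases the $e_3$ increments add up to zero and $\Gamma$ is $\kappa$-null,
so $\gamma$ is $\kappa$-null. Lemma~\ref{l.concat} gives $H(\gamma)\lesssim1$.
\end{proof}

\subsection{Necessity of the test}

Suppose that Eq.~\eqref{e.test} fails, so that $\sum_j\delta(j)^{p-1}<\infty$.
Choose $j_0\ge1$ with $\delta(j)+2^{-j}\le1$ for $j\ge j_0$. For such $j$ put
\[
N_j:=\big\lfloor(\delta(j)+2^{-j})^{-1}\big\rfloor,\qquad\delta_j:=1/N_j .
\]
Then $\delta(j)<\delta_j\le1$ and $\delta_j\le2(\delta(j)+2^{-j})$. In particular
\begin{equation}
\sum_{j\ge j_0}N_j\delta_j^p<\infty .\label{e.sum}
\end{equation}
By the definition of $\delta(j)$, Proposition~\ref{p.slab} applies to
$\delta_j$, $\lambda(j)$ and the $c_k$ of Eq.~\eqref{e.ck} at $r=j$. Let
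$\gamma_j$ be the path that it gives.

Fill the region $\{j\le z\le j+1\}$ with $N_j$ vertical translates of the
corresponding slab, and put $(h_1,h_2,f)=(0,0,1)$ for $z\le j_0$. By item (1) of
the proposition, the resulting $W$ and $g_W$ are smooth. As $h_1$ and $h_2$ are
bounded, $g_W$ is comparable to the Euclidean metric. Let $g$ be a constant
multiple of $g_W$ which dominates the Euclidean metric, and let $o=0$. Then $g$ is
complete and $d(o,\cdot)\ge|z|$. By item (2) and the monotonicity of the profile,
$V:=cW$ obeys the profile for a small enough constant $c>0$.

By Eq.~\eqref{e.sum} and Lemma~\ref{l.concat}, there is a rough path on a finite
interval $[0,T]$ which runs through $N_j$ copies of $c^{-1}\gamma_j$ for
$j=j_0,j_0+1,\dots$ in turn. The solution started at $(0,0,j_0)$ visits
$(0,0,j)$ before time $T$, for every $j\ge j_0$. It is therefore unbounded on
$[0,T)$. By uniqueness, $V$ is not $p$-complete. \qed

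\section{Proofs of the corollaries and of Proposition \ref{p.two}}\label{s.cor}

\begin{proof}[Proof of Corollary \ref{c.fail}]
For item (1), take $n=\kappa$ and $\lambda=b_k\equiv1$. Then $\delta\equiv0$.

For item (2) we may assume $n>p$. Take $\lambda(r)=e^r$ and $b_k\equiv1$. Then
$\omega_r(u)=u^n$ on $(0,1]$, so $\delta(r)^{n-1}\exp(e^r\delta(r))\le n-p$.
Hence $\delta(r)\le e^{-r/2}$ for large $r$.

In both cases Eq.~\eqref{e.test} fails, and Theorem~\ref{t.test} gives the system.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.single}]
Let $q=b(r)/\lambda(r)^{n-1}$. The substitution $u=v/\lambda(r)$ shows that
$\delta(r)=1\wedge(D(q)/\lambda(r))$, where $D(q)$ is the unique root of
\[
F_q(D):=D^{p-1}e^D\int_0^D\min(v^2,qv^n)\,v^{-p-1}dv=1 .
\]
The quotient $D(q)/\lambda(r)$ is nonincreasing in $r$, so the minimum with $1$
does not affect Eq.~\eqref{e.test}. It remains to show that $D(q)^{1-p}$ is
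comparable to $\Psi(q)$. By continuity it suffices to consider $q\to0$ and
$q\to\infty$.

For $q\le1\le D$ we have $qe^D\le(n-p)F_q(D)\le qe^{nD}$. Thus
$D(q)\asymp\log(1/q)$ as $q\to0$.

Let $q\to\infty$. If $p<2$, then $F_q(D)\uparrow F_\infty(D)=De^D/(2-p)$, so
$D(q)$ has a positive limit. If $p\ge2$, then $n\ge3$, and we put
$v_0:=q^{-1/(n-2)}$. We have $F_q(2v_0)\to0$ and $F_q(1)\to\infty$. For
$2v_0\le D\le1$,
\[
F_q(D)\asymp D\log(D/v_0)\quad(p=2),\qquad
F_q(D)\asymp D^{p-1}v_0^{2-p}\quad(p>2).
\]
These give $D(q)\asymp1/\log q$ and $D(q)^{1-p}\asymp q^{(p-2)/(n-2)}$
respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.power}]
Note that $\sigma\le1$. For $\beta=\sigma+(n-1)\eta$, the second inequality on the
exponents is $n-2$ times the first. So, increasing $\beta$ if necessary, we may
assume $\beta\ge\sigma+(n-1)\eta$.

By \cite{GW} there is $h\in C^\infty(M)$ with $r\le h\le r+1$ and
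$|\nabla h|\le2$. Let $\bar g:=e^{2\phi}g$ with $\phi:=-\sigma\log(1+h)$. Its
connection is
\[
\bar\nabla_vY=\nabla_vY+(v\phi)Y+(Y\phi)v-g(v,Y)\nabla\phi .
\]
Hence, relative to $\bar g$,
\[
|V|\le C,\qquad|\bar\nabla V|\le C(1+r)^\eta,\qquad
|V^{[n]}|\le C(1+r)^{\beta-\sigma},
\]
the last bound being needed only for $p\ge2$.

The $\bar g$-distance from $o$ satisfies $\bar r\ge\int_0^r(2+u)^{-\sigma}du$. So
$\bar g$ is complete and $1+r\le CR(\bar r)$, where
$R(\bar r):=(1+\bar r)^{1/(1-\sigma)}$ if $\sigma<1$ and
$R(\bar r):=e^{\bar r}$ if $\sigma=1$. A small multiple of $V$ therefore obeys the
profile of Corollary~\ref{c.single} with $\lambda=R^\eta$ and
$b=R^{\beta-\sigma}$, or with $b\equiv\infty$ if $p<2$.

For this profile $q=b/\lambda^{n-1}\ge1$. If $p\neq2$, the hypotheses say that
$\lambda^{p-1}\Psi(q)\le R^{1-\sigma}\le1+\bar r$. If $p=2$, they give
\[
\lambda\Psi(q)\le CR^{1-\sigma}\log(eR)\le C(1+\bar r)\log(e+\bar r).
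\]
In each case the integral in Corollary~\ref{c.single} diverges.
\end{proof}

\begin{remark}\label{r.holder}
On Euclidean space, \cite{Le,ABZ} allow the top order coefficients to be globally
H\"older rather than Lipschitz. Our method covers this case too. Suppose that $DV$
is bounded and that the brackets of length $\kappa$ are globally $\beta$-H\"older,
where $p-\kappa<\beta\le1$.

In the proof of Theorem~\ref{t.loop} take $k=\kappa+1$ and fix $\tau$. Let $P_t$ be
the differential of the flow from time $t$ to time $\ell$, and put
$B_t(A):=P_tV_A(y(t))-V_A(y(\ell))$. Then
$\dot B_t(A)=\tau P_t[V_{\dot\gamma},V_A]$. Duhamel's formula and an integration
by parts turn Eq.~\eqref{e.E} into
$E(\ell)=\int_0^\ell B_t(\dot\xi_\kappa)\,dt$. For $\ell\le1$ and $A$ of degree
$\kappa$ we have $|B_t(A)|\le C(1+|m|)\ell^\beta|A|$. Hence
\[
|\Phi^\gamma(m)-m|\le C(1+|m|)\,\ell^{\kappa+\beta}.
\]
Now use the metric $\bar g$ above with $\sigma=1$. On short time intervals
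Lemma~\ref{l.dyadic} applies with $\rho=\infty$, $a_j=C\ell_j$ and
$h_j=C\ell_j^{\kappa+\beta}$. It bounds the $\bar g$-distance from $y_s$ to $y_t$
uniformly over all solutions. So $V$ is $p$-complete by Lemma~\ref{l.local}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{p.two}]
The first assertion is Corollary~\ref{c.power} with $p=2$, $n=3$, $\sigma=1$ and
$\eta=0$, in which case $\beta$ is unrestricted.

Let $p>2$, and start from $(x_0,z_0)$ with $z_0$ large. Put $\eps:=\pi/z_0$, and
choose $a\in[0,2)$ with $\sin(x_0+\pi a)=(-1)^\kappa$. With $\gamma_*$ as in the
proof of Proposition~\ref{p.pump}, let $\gamma:=(ae_1)*\gamma_**(-ae_1)$. Along
the solution driven by the $\kappa$-null path $\eps\gamma$ we have
$z=z_0+O(\eps)$, and hence $x=x_0+\pi\gamma^1+O(\eps^2)$.

By induction on $\kappa$, the integral $\int_{\gamma_*}F(x^1)\,dx^2$ is the
$\kappa$th forward difference of $F$ at $0$, with unit step. For
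$F(u)=\sin(x_0+\pi a+\pi u)$ this equals $(-2)^\kappa F(0)=2^\kappa$. So the final
height is
\[
z_1=z_0+2^\kappa\eps+O(\eps^3)\ge z_0+1/z_0 ,
\]
provided $z_0$ exceeds a constant depending only on $\kappa$.

Repeating this step gives heights with $z_j^2\ge2j$, using $\kappa$-null paths of
lengths $O(j^{-1/2})$. Since $\sum_jj^{-p/2}<\infty$, Lemma~\ref{l.concat}
assembles these paths into a rough path which drives an unbounded solution in
finite time.
\end{proof}

\section{Appendix: Rough Path Basics}

\begin{lemma}[Taylor expansions]\label{l.taylor}
Let $f\in C^\infty(M)$ and $k\ge1$. Uniformly for $m$ in a compact set, for short
paths $\gamma$ and small $A\in F^{(\kappa)}$,
\begin{align*}
f(\Phi^\gamma(m))&=(V_{S_k(\gamma)}f)(m)+O(\ell(\gamma)^{k+1}),\\
f(e^{V_A}(m))&=(V_{e^A}f)(m)+O(\|e^A\|^{\kappa+1}).
\end{align*}
Consequently, a continuous curve $y$ on a compact interval is a solution if and
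only if $d(y_t,\mu_{t,s}(y_s))=O(|t-s|^\theta)$ as $|t-s|\to0$. The same is true
with $\Phi^{\gamma_{s,t}}$ in place of $\mu_{t,s}$, for any paths satisfying
$S_\kappa(\gamma_{s,t})=X_{s,t}$ and $\ell(\gamma_{s,t})=O(|t-s|^\alpha)$.
\end{lemma}

\begin{proof}
The first formula follows by applying the fundamental theorem of calculus $k+1$
times along Eq.~\eqref{e.ode}. In the same way,
\[
f(e^{V_A}(m))=\sum_{j=0}^\kappa\frac{(V_A^jf)(m)}{j!}+O(|A|^{\kappa+1}).
\]
The terms of tensor degree at most $\kappa$ add up to $(V_{e^A}f)(m)$, and the
others are $O(\|e^A\|^{\kappa+1})$. For the last two assertions, note that smooth
functions are Lipschitz on compact sets. Conversely, on a compact set the
distance is controlled by the coordinate functions of an embedding of $M$ in
Euclidean space.
\end{proof}

In particular, if $X$ is given by the signatures of a Lipschitz path $x$, then the
solutions of Eq.~\eqref{e.ode} are solutions in the sense of
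Definition~\ref{d.sol}.

The only existence result that we use is the following one. It is a special case
of \cite[Theorem 1.27]{Dr}. After embedding $M$, it is also part of the standard
Euclidean theory \cite{Ba,FV2}.

\begin{theorem}\label{t.compact}
If the fields $V_w$ have compact support, then statement (b) of
Theorem~\ref{t.main} holds, and the maps $\varphi_{t,s}$ are Lipschitz on compact
sets uniformly in $s,t$.
\end{theorem}

\begin{lemma}[Localization]\label{l.local}
Two solutions on the same interval which agree at one time are equal.

Suppose that for each $X$ and each compact $K_0\subset M$ there is a compact $K$
containing every solution that meets $K_0$. Then $V$ is $p$-complete,
$\varphi_{t,s}\circ\varphi_{s,r}=\varphi_{t,r}$, and the maps $\varphi_{t,s}$ are
Lipschitz on compact sets uniformly in $s,t$.
\end{lemma}

\begin{proof}
For uniqueness we may take the interval to be compact. Multiply $V$ by a compactly
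supported function equal to $1$ near both curves, and let $\tilde\varphi$ be the
flow given by Theorem~\ref{t.compact}. If $y$ is either curve, then by
Lemma~\ref{l.taylor},
\[
d\big(\tilde\varphi_{s,v}(y_v),\tilde\varphi_{s,u}(y_u)\big)\le
C\,d\big(y_v,\tilde\varphi_{v,u}(y_u)\big)=O(|v-u|^\theta).
\]
Since $\theta>1$, the curve $u\mapsto\tilde\varphi_{s,u}(y_u)$ is constant. So
$y_t=\tilde\varphi_{t,s}(y_s)$.

For the second assertion, use a cutoff equal to $1$ on an open neighborhood $O$ of
$K\cup K_0$. For $m\in K_0$, the curve $t\mapsto\tilde\varphi_{t,s}(m)$ is a
solution for $V$ as long as it stays in $O$. During that time it lies in $K$, so
it never leaves $O$. By uniqueness, setting $\varphi:=\tilde\varphi$ on
$[0,T]^2\times K_0$ is consistent as $K_0$ increases, and $\varphi$ has the flow
property. Continuity and the Lipschitz bounds are inherited from $\tilde\varphi$.
\end{proof}

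\begin{notation}[Commutator paths]\label{n.comm}
For vectors $w_i\in\R^d$ let $\langle w_1\rangle:=w_1$ and
\[
\langle w_1,\dots,w_k\rangle:=
w_1*\langle w_2,\dots,w_k\rangle*\overline{w_1}*\overline{\langle w_2,\dots,w_k\rangle}.
\]
\end{notation}

The identity $aba^{-1}b^{-1}=1+(ab-ba)a^{-1}b^{-1}$ and induction on $k$ give
\begin{equation}
S_k(\langle w_1,\dots,w_k\rangle)=1+[w_1,[w_2,\dots,[w_{k-1},w_k]\dots]].
\label{e.comm}
\end{equation}

\begin{notation}[H\"older size]\label{n.H}
For a path $\gamma$, let $H(\gamma)$ be the infimum of
\[
\sup_{s<t}\|S_\kappa(x|_{[s,t]})\|/(t-s)^\alpha
\]
over all Lipschitz parametrizations $x:[0,1]\to\R^d$ of $\gamma$. Clearly
$H(\gamma)\le\ell(\gamma)$, and $H(u\gamma)=uH(\gamma)$ for $u>0$.
\end{notation}

\begin{lemma}[Concatenation]\label{l.concat}
\begin{enumerate}
\item $H(\gamma*\gamma')\le2(H(\gamma)+H(\gamma'))$.
\item If $\gamma$ is $\kappa$-null, then $H(\gamma^{*N})\le2N^\alpha H(\gamma)$.
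\item Let $\gamma_1,\gamma_2,\dots$ be nonconstant $\kappa$-null paths with
$\sum_jH(\gamma_j)^p<\infty$. Put $t_j:=\sum_{i\le j}(2H(\gamma_i))^p$ and
$T:=\lim_j t_j$. Then there is a rough path on $[0,T]$ which on each
$[t_{j-1},t_j]$ is given by the signatures of a Lipschitz parametrization of
$\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Running a path $N$ times faster multiplies its H\"older constant by $N^\alpha$.
Item (1) follows from this and the subadditivity of the norm.

In a concatenation of $\kappa$-null paths, the signature over $[s,t]$ is the
product of the signatures of at most two incomplete pieces, since complete pieces
contribute the identity. So the H\"older constant is at most twice the largest
H\"older constant of a piece. This proves item (2).

For item (3), parametrize $\gamma_j$ on $[t_{j-1},t_j]$ with H\"older constant at
most $1$. The resulting curve in $G^{(\kappa)}$ has H\"older constant at most $2$
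on $[0,T)$, and so extends to $[0,T]$.
\end{proof}

\end{document}
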